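# A Fejér formula for self-similar k-graph C\*-algebras: a short proof of the Li–Yang theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove both main theorems of Li and Yang on self-similar $k$-graph C\*-algebras in their full generality. Explicit Følner sets give a Fejér formula in the universal algebra. This formula yields the groupoid model and nuclearity at once. Combined with a pigeonhole argument, it also yields simplicity and pure infiniteness. No gauge action, uniqueness theorem, tight representation or type semigroup is used.

## 1. Statement and previous work

### Definitions

Let $1\le k\le\infty$. For $k=\infty$, elements of $\mathbb N^k$ and $\mathbb Z^k$ are finitely supported. Let $\Lambda$ be a row-finite $k$-graph without sources, with degree map $d$ and finite nonempty vertex set $\Lambda^0$. Then each $\Lambda^n=d^{-1}(n)$ is finite.

A *self-similar action* of a countable group $G$ is an action on the set $\Lambda$ that preserves $d$ and commutes with $r$ and $s$, together with elements $g|_\mu\in G$ such that
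$$g(\mu\nu)=(g\mu)(g|_\mu\,\nu),\quad g|_{\mu\nu}=(g|_\mu)|_\nu,\quad (gh)|_\mu=g|_{h\mu}\,h|_\mu,\quad g|_v=g\ \ (v\in\Lambda^0).$$
It follows that $1|_\mu=1$ and $g|_\mu\, s(\mu)=s(g\mu)$. The action is *pseudo free* if $g\mu=\mu$ and $g|_\mu=1$ imply $g=1$.

The algebra $\mathcal O=\mathcal O_{G,\Lambda}$ is the universal unital C\*-algebra generated by partial isometries $s_\mu$ and unitaries $u_g$ satisfying:

- **(R1)** $s_\mu s_\nu=s_{\mu\nu}$ if $s(\mu)=r(\nu)$, and $s_\mu^*s_\nu=\delta_{\mu,\nu}s_{s(\mu)}$ if $d(\mu)=d(\nu)$;
- **(R2)** $u_gu_h=u_{gh}$ and $u_gs_\mu=s_{g\mu}u_{g|_\mu}$;
- **(R3)** $\sum_{\mu\in\Lambda^n}p_\mu=1$ for every $n$, where $p_\mu=s_\mu s_\mu^*$.

Relations (R1) and (R3) are equivalent to the Cuntz–Krieger relations together with $\sum_v s_v=1$. This normalization is implicit in [LY]; see [LY2, §3.2].

The infinite path space $\Omega=\Lambda^\infty=\varprojlim\Lambda^n$ is compact and metrizable. The cylinders $Z(\mu)=\{x:x(0,d(\mu))=\mu\}$ are nonempty and form a basis of clopen sets. We write $\sigma^n$ for the shifts. The group acts on $\Omega$ by $(gx)(0,n)=g(x(0,n))$, so $g(\mu x)=(g\mu)(g|_\mu x)$.

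- Write $v'\preceq v$ if some path has source $v'$ and range in $Gv$. The graph is *$G$-cofinal* if for all $x\in\Omega$ and $v\in\Lambda^0$ there is an $n$ with $s(x(0,n))\preceq v$.
- Call $x\in\Omega$ *aperiodic* if $\sigma^mx=g\sigma^nx$ forces $m=n$ and $g=1$. The graph is *$G$-aperiodic* if every $Z(v)$ contains an aperiodic path.
- A *graph trace* is a function $f:\Lambda^0\to[0,\infty)$ with $f(v)=\sum_{\mu\in v\Lambda^n}f(s(\mu))$ for all $v$ and $n$.

Li and Yang's groupoid $\mathcal G=\mathcal G_{G,\Lambda}$ and product system $X=X_{G,\Lambda}$ are constructed in §2 and §5.

**Theorem.**

**(a)** For every self-similar action, $\mathcal O\cong\mathcal O_X$.

Suppose also that $G$ is amenable and the action is pseudo free. Then:

**(b)** $\mathcal O\cong\mathcal O_X\cong\mathcal{NO}_X\cong C^*(\mathcal G)$.

**(c)** $\mathcal O$ is nuclear and satisfies the UCT.

**(d)** $\mathcal O$ is simple if and only if $\Lambda$ is $G$-cofinal and $G$-aperiodic.

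**(e)** If $\mathcal O$ is simple, then it is purely infinite and $\Lambda$ has no nonzero graph trace.

Li and Yang's dichotomy says that a simple $\mathcal O$ is stably finite exactly when a nonzero graph trace exists, and purely infinite exactly when none exists. This follows from (e), because a purely infinite algebra is not stably finite. The Theorem therefore contains both main theorems of [LY].

### Previous results

The rank-one theory is due to Exel and Pardo [EP]. Li and Yang [LY] proved (a)–(d) and the dichotomy, and they treated infinite vertex sets with similar tools in [LY2]. Larki [La1, Theorem 5.4], building on their groupoid model, showed that $G$-aperiodicity already implies pure infiniteness. So the sharpening (e) is also known.

More general groupoid models have been obtained from inverse semigroups and left cancellative categories [OP, La2]. Christensen and Neshveyev [CN] allow infinitely many vertices and show that, for pseudo free actions, $\mathcal G$ is amenable exactly when all vertex stabilizers are amenable. We do not aim at this extra generality.

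### What is new

The contribution is the proof. Li and Yang pass from the product system to nuclearity, then to amenability of $\mathcal G$, and then apply general structure theorems. We start instead from explicit Følner sets and work directly in $\mathcal O$. To my knowledge, no earlier proof of the Theorem avoids the general machinery in this way.

| Step | Input in [LY] | Replacement |
|---|---|---|
| $\mathcal O\cong C^*(\mathcal G)$ | gauge-invariant uniqueness for product systems [CLSV] | Fejér formula |
| Nuclearity | nuclearity theorem for product systems [AM] | the same formula |
| Amenability of $\mathcal G$ | nuclearity implies amenability [BO] | explicit Følner sets |
| Simplicity and pure infiniteness | [BCFS], type semigroups, and the dichotomy theorem [BL, RS] | the same formula, pigeonhole and Baire |

We use the following outside results, none of which concerns self-similar actions or $k$-graphs.

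1. For a Hausdorff étale groupoid, restriction to the unit space extends to a conditional expectation on its C\*-algebra [Re, §II.4].
2. A C\*-algebra is nuclear if its identity map is a pointwise norm limit of maps that factor, by completely positive contractions, through algebras $M_l(C(\Omega))$ [BO, Ch. 2].
3. The canonical expectation on a crossed product by an amenable discrete group is faithful [BO, §§4.1–4.2].
4. A unital C\*-algebra other than $\mathbb C$ is simple and purely infinite if for every $a\ne0$ there are $y,z$ with $yaz=1$ [Rø, Proposition 4.1.1].
5. The C\*-algebra of a second countable, amenable, locally compact Hausdorff étale groupoid satisfies the UCT [Tu].

Only the last result is deep. As in [LY], it is used solely for the UCT. Some such input is to be expected, since one vertex and one edge with $g|_\mu=g$ give $\mathcal O=C^*(G\times\mathbb Z)$.

Several of the techniques are classical. The maps in §3 are modelled on those used for amenable crossed products and Fell bundles [BO, §4.2; Ex]. The compression in §4 goes back to Cuntz [Cu], and the use of the path representation follows [RoS, BCFS]. The comparison of covariance conditions in §5 is a case of [SY, Proposition 5.1]. All of these steps are proved below.

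In §§2–4 the action is pseudo free. In §§3–4 the group $G$ is also amenable.

## 2. The groupoid

A *triple* is $\tau=(\mu,g,\nu)$ with $s(\mu)=g\,s(\nu)$. Its *level* is $d(\nu)$. Put $s_\tau=s_\mu u_gs_\nu^*$. For $\alpha\in s(\nu)\Lambda$, define the refined triple $\tau\alpha=(\mu(g\alpha),g|_\alpha,\nu\alpha)$. Inserting (R3) after $u_g$ gives
$$s_\tau=\sum_{\alpha\in s(\nu)\Lambda^n}s_{\tau\alpha}.\tag{1}$$
Relations (R1) and (R2) give
$$s_{(\mu,g,\nu)}^*=s_{(\nu,g^{-1},\mu)},\qquad s_{(\mu,g,\nu)}s_{(\nu',h,\lambda)}=\delta_{\nu,\nu'}\,s_{(\mu,gh,\lambda)}\quad\text{if }d(\nu)=d(\nu').\tag{2}$$
By (1), finitely many triples can be refined to a common level, and every product reduces to products as in (2). Hence $\mathcal O_0=\operatorname{span}\{s_\tau\}$ is a \*-algebra. It contains the generators, so it is dense in $\mathcal O$.

Let $Q$ be the group of functions $\mathbb N^k\to G$ modulo equality for all sufficiently large arguments. The group $\mathbb Z^k$ acts on $Q$ by the translations $\mathcal T_z[f]=[f(\cdot-z)]$. Let $[g|_x]\in Q$ be the class of $n\mapsto g|_{x(0,n)}$. The axioms give
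$$[(gh)|_x]=[g|_{hx}][h|_x],\qquad [g|_{\mu x}]=\mathcal T_{d(\mu)}[(g|_\mu)|_x].\tag{3}$$
Consider the groupoid $\Omega\times(Q\rtimes\mathbb Z^k)\times\Omega$, with product $(x,a,y)(y,b,z)=(x,ab,z)$. It contains the bisections
$$S_\mu=\{(\mu x,(1,d(\mu)),x):x\in Z(s(\mu))\},\qquad U_g=\{(gx,([g|_x],0),x):x\in\Omega\}.$$
These satisfy (R1)–(R3), with inverses for adjoints, disjoint unions for sums, and the unit space $\Omega$ for $1$. Indeed, (R1) and (R3) are immediate, and (R2) follows from (3). Therefore (1) and (2) also hold for the nonempty bisections
$$Z_\tau=S_\mu U_gS_\nu^{-1}=\big\{\big(\mu(gx),\,(\mathcal T_{d(\mu)}[g|_x],\,d(\mu)-d(\nu)),\,\nu x\big):x\in Z(s(\nu))\big\}.$$
So $\mathcal G=\bigcup_\tau Z_\tau$ is a groupoid with unit space $\Omega$. With the topology generated by the sets $Z_\tau$, it is the groupoid of [LY].

**Lemma 1.** *Distinct triples of the same level have disjoint sets $Z_\tau$.*

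*Proof.* Suppose that $(\mu,g,\nu)$ at $x$ and $(\mu',g',\nu')$ at $x'$ give the same element, with $d(\nu)=d(\nu')$. The source gives $\nu=\nu'$ and $x=x'$. The $\mathbb Z^k$-coordinate gives $d(\mu)=d(\mu')$. The range then gives $\mu=\mu'$ and $gx=g'x$.

The $Q$-coordinate gives $g|_\alpha=g'|_\alpha$ for some initial segment $\alpha$ of $x$. Now $h=g'^{-1}g$ fixes $\alpha$, and $g|_\alpha=g'|_\alpha\,h|_\alpha$ shows that $h|_\alpha=1$. By pseudo freeness, $h=1$. ∎

**Lemma 2.** *The groupoid $\mathcal G$ is second countable, Hausdorff and étale, and the $Z_\tau$ form a basis of compact open bisections. There is a surjective homomorphism $\pi:\mathcal O\to C^*(\mathcal G)$ with $\pi(s_\tau)=1_{Z_\tau}$. It maps $\mathcal O_0$ bijectively onto the locally constant, compactly supported functions.*

*Proof.* Let $\gamma\in Z_\tau\cap Z_{\tau'}$, and refine both triples to a common level. By Lemma 1, the two pieces containing $\gamma$ coincide, so $\gamma\in Z_{\tau\alpha}\subset Z_{\tau'}$ for some $\alpha$. Thus the $Z_\tau$ form a countable basis for $\mathcal G$, and the $Z_{\tau\alpha}$ form a basis for $Z_\tau$.

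The source map is a bijection $Z_\tau\to Z(\nu)$ that takes $Z_{\tau\alpha}$ to $Z(\nu\alpha)$, so it is a homeomorphism. By Lemma 1, any two points of $\mathcal G$ lie either in one basic set or in two disjoint ones. Hence $\mathcal G$ is Hausdorff.

By (1) and (2), inverses and products of basic sets are open. In particular, inversion is continuous. If $\gamma\in Z_\tau$ and $\gamma\gamma'\in Z_{\tau'}$, then $V=Z_\tau^{-1}Z_{\tau'}$ is a neighbourhood of $\gamma'$ with $Z_\tau V\subset Z_{\tau'}$. So multiplication is continuous.

Compact open bisections satisfy $1_B*1_{B'}=1_{BB'}$ and $1_B^*=1_{B^{-1}}$. The universal property of $\mathcal O$ therefore gives $\pi$. Every element of $\mathcal O_0$ is a linear combination of elements $s_\tau$ of a single level, so $\pi$ is injective on $\mathcal O_0$ by Lemma 1. Likewise, every compact open set is a finite disjoint union of basic sets. This identifies $\pi(\mathcal O_0)$ as claimed. That algebra is dense in $C^*(\mathcal G)$, so $\pi$ is onto. ∎

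From now on we regard elements of $\mathcal O_0$ as functions on $\mathcal G$, but **all norms are taken in $\mathcal O$**.

The elements of $\mathcal O_0$ supported in $\Omega$ form the directed union of the finite-dimensional C\*-algebras $\operatorname{span}\{p_\mu:\mu\in\Lambda^n\}$. On each of these the norm must be the supremum norm, so $C(\Omega)\subset\mathcal O$. Applying this to $b^*b$ gives
$$\|b\|=\sup_\gamma|b(\gamma)|\quad\text{if }b\in\mathcal O_0\text{ is supported in a bisection.}\tag{4}$$
Let $E:\mathcal O\to C(\Omega)$ be $\pi$ followed by restriction to the unit space. This map is unital and completely positive.

## 3. The Fejér formula

For finite nonempty sets $F\subset\mathbb N^k$ and $K\subset G$, put
$$W=\bigcup_{d(\lambda)\in F,\ h\in K}S_\lambda U_h,\qquad N=|F|\,|K|.$$
The sets $S_\lambda U_h=Z_{(\lambda,h,h^{-1}s(\lambda))}$ have level $0$, so they are pairwise disjoint. The range of $S_\lambda U_h$ is $Z(\lambda)$. Hence $W$ has exactly $N$ elements with any given range $x$: one element $w(x,n,h)\in S_{x(0,n)}U_h$ for each $(n,h)\in F\times K$. Define
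$$\kappa(\gamma)=\frac{|\gamma W\cap W|}{N}\in[0,1],\qquad\text{where }\gamma W=\{\gamma w:w\in W,\ r(w)=s(\gamma)\}.$$

**Lemma 3.** *There is a sequence of pairs $(F,K)$ along which $\kappa\to1$ uniformly on every $Z_\tau$.*

*Proof.* Let $\gamma\in Z_{(\mu,g,\nu)}$ have source $x$. For $n\ge d(\nu)$, write $x(0,n)=\nu\alpha$. Then
$$\gamma\,w(x,n,h)\in S_\mu U_gS_\nu^{-1}S_{\nu\alpha}U_h=S_{\mu(g\alpha)}U_{g|_\alpha h}.$$
So $\gamma\,w(x,n,h)\in W$ whenever
$$n\ge d(\nu),\qquad n-d(\nu)+d(\mu)\in F,\qquad g|_\alpha h\in K.$$

Fix finitely many triples and $0<\varepsilon<1$. First let $F$ be a box $\{0,\dots,L\}^J$, where $J$ is a finite set of coordinates supporting their degrees. For large $L$ and each of the triples, the first two conditions hold for at least $(1-\varepsilon)|F|$ values of $n\in F$.

With $F$ fixed, only finitely many elements $g|_\alpha$ occur, because $d(\alpha)\in F$. Since $G$ is amenable, we can choose $K$ so that, for each of these elements, the third condition holds for at least $(1-\varepsilon)|K|$ values of $h\in K$. Then $\kappa\ge(1-\varepsilon)^2$ on the chosen sets $Z_\tau$. There are only countably many triples, so the lemma follows. ∎

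List the sets $S_\lambda U_h$ making up $W$ as $B_1,\dots,B_l$. Let $t_i=1_{B_i}$ be the corresponding elements $s_\lambda u_h\in\mathcal O_0$.

**Proposition 4 (Fejér formula).** *Along the sequence of Lemma 3, every $a\in\mathcal O$ satisfies*
$$a=\lim\ \frac1N\sum_{i,j=1}^l t_i\,E(t_i^*at_j)\,t_j^*.\tag{5}$$
*The maps on the right factor through $M_l(C(\Omega))$ by completely positive contractions.*

*Proof.* The map $\Psi$ on the right is the composite of the completely positive maps
$$a\mapsto\big[E(t_i^*at_j)\big]_{i,j}\qquad\text{and}\qquad[f_{ij}]\mapsto\frac1N\sum_{i,j}t_if_{ij}t_j^*.$$
The first sends $1$ to the projection $\operatorname{diag}(t_i^*t_i)$, because the $B_i$ are disjoint. The second is unital, because $\sum_it_it_i^*=N$ by (R3). So both are contractions, and it suffices to prove (5) for $a=s_\tau$.

If $w\in B_i$ and $w'\in B_j$ have the same source $x$, then $(t_i^*at_j)(x)=a(ww'^{-1})$. Hence $t_iE(t_i^*at_j)t_j^*$ is the pointwise product of $a$ with $1_{B_iB_j^{-1}}$. Moreover,
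$$\sum_{i,j}1_{B_iB_j^{-1}}(\gamma)=\big|\{(w,w')\in W\times W:\gamma w'=w\}\big|=N\kappa(\gamma).$$
So $\Psi(a)$ is the pointwise product of $a$ with $\kappa$. By (4) and Lemma 3,
$$\|\Psi(s_\tau)-s_\tau\|=\sup_{Z_\tau}|\kappa-1|\longrightarrow0.\qquad∎$$

**Proof of $\mathcal O\cong C^*(\mathcal G)$ and of (c).** If $\pi(a)=0$, then every $E(t_i^*at_j)$ vanishes, so $a=0$ by (5). Thus $\pi$ is an isomorphism. The factorization in Proposition 4 shows that $\mathcal O$ is nuclear.

The continuous function $1_W/N$ defines a probability measure $\rho^x$ on each fibre $r^{-1}(x)$. By Lemma 3,
$$\|\gamma\rho^{s(\gamma)}-\rho^{r(\gamma)}\|_1=2(1-\kappa(\gamma))\longrightarrow0$$
uniformly on compact sets. This is the definition of topological amenability of $\mathcal G$. Tu's theorem now gives the UCT. ∎

## 4. Simplicity and pure infiniteness

**Lemma 5.** *Suppose that $\Lambda$ is $G$-cofinal and $G$-aperiodic. Then for every $\mu\in\Lambda$ there is $z\in\mathcal O$ with $z^*z=1$ and $zz^*\le p_\mu$. Moreover, $\Lambda$ has no nonzero graph trace.*

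*Proof.* For each vertex $v$, the open sets $\{x:s(x(0,n))\preceq v\}$ increase with $n$ and cover $\Omega$. Since $\Omega$ is compact and $\Lambda^0$ is finite, there is a single $n$ such that
$$s(\lambda)\preceq v\quad\text{for all }\lambda\in\Lambda^n\text{ and }v\in\Lambda^0.\tag{6}$$

Next we show that $Z(\mu)$ is infinite. An aperiodic $x\in Z(s(\mu))$ has pairwise distinct shifts, and infinitely many of them lie in one set $Z(v)$. If $\sigma^jx$ is one of these, then $y\mapsto\mu\,x(0,j)\,y$ embeds the infinite set $Z(v)$ in $Z(\mu)$. Consequently, for some $m$, the path $\mu$ has more than $|\Lambda^n|$ extensions of degree $m$.

Assign to the paths $\lambda\in\Lambda^n$ distinct such extensions $\mu_\lambda$. By (6), there are $\alpha_\lambda\in\Lambda$ and $g_\lambda\in G$ with $s(\alpha_\lambda)=s(\lambda)$ and $g_\lambda r(\alpha_\lambda)=s(\mu_\lambda)$. The partial isometry $s_{\mu_\lambda}u_{g_\lambda}s_{\alpha_\lambda}s_\lambda^*$ has initial projection $p_\lambda$ and final projection under $p_{\mu_\lambda}$. By (R3), the sum of these partial isometries is the required $z$.

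Suppose that $f$ is a nonzero graph trace. Its translates $v\mapsto f(gv)$ are graph traces, and only finitely many of them are distinct. Replacing $f$ by the sum of the distinct translates, we may assume that $f$ is $G$-invariant. Then $v'\preceq v$ implies $f(v')\le f(v)$. By (6), $f(s(\lambda))=c:=\min f$ for all $\lambda\in\Lambda^n$. Therefore
$$0<\sum_vf(v)=c\,|\Lambda^n|\qquad\text{and}\qquad\sum_vf(v)=\sum_{\nu\in\Lambda^m}f(s(\nu))\ge c\,|\Lambda^m|.$$
This contradicts $|\Lambda^m|>|\Lambda^n|$. ∎

**Proof of (d) and (e).** *Suppose first that $\Lambda$ is $G$-cofinal and $G$-aperiodic.*

If $\gamma\in Z_{(\mu,g,\nu)}$ has range and source $x$, then $\sigma^{d(\mu)}x=g\sigma^{d(\nu)}x$. For aperiodic $x$ this forces $g=1$ and $\mu=\nu$, so $\gamma$ is a unit. Thus $x$ has trivial isotropy, and so does every point $\lambda x$, since it lies in the orbit of $x$. Hence the points with trivial isotropy are dense in $\Omega$.

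Let $0\ne a\in\mathcal O$. By (5), some $b=t_i^*at_j$ has $E(b)\ne0$. After scaling $a$, we may assume that $E(b)(x)=1$ at a point $x$ with trivial isotropy. Choose $c\in\mathcal O_0$ with $\|b-c\|<\frac12$. Then $|c(x)-1|<\frac12$.

The locally constant function $c-c(x)1$ has compact support, and this support contains no arrow from $x$ to $x$. Its image under $(r,s)$ therefore misses $Z(\mu)\times Z(\mu)$ for some cylinder $Z(\mu)\ni x$. This means that $p_\mu cp_\mu=c(x)p_\mu$. With $z$ from Lemma 5 we obtain $z^*cz=c(x)1$, and so
$$\|z^*t_i^*\,a\,t_jz-1\|\le\|b-c\|+|c(x)-1|<1.$$
Hence $z^*t_i^*at_jz$ is invertible. Also $\mathcal O\neq\mathbb C$, because $\Omega$ is infinite. So $\mathcal O$ is simple and purely infinite. By Lemma 5, there is no nonzero graph trace.

*Conversely, suppose that $\mathcal O$ is simple.* For any $\mathcal G$-orbit $Y\subset\Omega$, define operators on $\ell^2(Y)$ by $u_g\delta_y=\delta_{gy}$ and $s_\mu\delta_y=\delta_{\mu y}$, where the latter is $0$ if $y\notin Z(s(\mu))$. They satisfy (R1)–(R3). The resulting unital representation of $\mathcal O$ is faithful by simplicity.

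Since $s_v\ne0$, the orbit of any $x$ meets every $Z(v)$. So there is a triple $(\mu,g,\nu)$ with $x\in Z(\nu)$ and $r(\mu)=v$. The path $g^{-1}\mu$ shows that $s(\nu)\preceq v$. Hence $\Lambda$ is $G$-cofinal.

Suppose that some $Z(v)$ contains no aperiodic path. Then it is covered by the countably many closed sets $\{x:\sigma^mx=g\sigma^nx\}$ with $(m,g)\ne(n,1)$. By Baire's theorem, one of them contains a cylinder $Z(\lambda)$, and we may take $d(\lambda)\ge m\vee n$.

Let $\mu$ and $\nu$ be the initial segments of $\lambda$ of degrees $m$ and $n$. Then $\tau=(\mu,g,\nu)$ is a triple, and $s_\tau\delta_y=\delta_y$ for all $y\in Y\cap Z(\lambda)$. Faithfulness gives $s_\tau p_\lambda=p_\lambda$. So $Z_\tau$ and $Z_{(\nu,1,\nu)}$ both contain $Z(\lambda)$. By Lemma 1, $\tau=(\nu,1,\nu)$, which contradicts $(m,g)\ne(n,1)$. Hence $\Lambda$ is $G$-aperiodic.

This proves (d), and the first half of the proof then gives (e). ∎

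## 5. The product system

Now let the self-similar action be arbitrary. Let $A=C(\Lambda^0)\rtimes G$ be the full crossed product, generated by projections $e_v$ and unitaries $j_g$ with $j_ge_v=e_{gv}j_g$. Put
$$X_n=\bigoplus_{\mu\in\Lambda^n}e_{s(\mu)}A,$$
so that $X_0=A$. Let $\chi_\mu$ be the vector with $e_{s(\mu)}$ in position $\mu$ and zero elsewhere. Then $\langle\chi_\mu,\chi_\nu\rangle=\delta_{\mu,\nu}e_{s(\mu)}$, and $\sum_{\mu\in\Lambda^n}\Theta_{\chi_\mu,\chi_\mu}=1$ on $X_n$. In particular, every adjointable operator on $X_n$ is compact.

The left actions $\phi_n$ and the multiplication of $X$ are determined by
$$e_v\chi_\mu=\delta_{v,r(\mu)}\chi_\mu,\qquad j_g\chi_\mu=\chi_{g\mu}j_{g|_\mu},\qquad\chi_\mu\chi_\nu=\chi_{\mu\nu}\quad\text{if }s(\mu)=r(\nu).\tag{7}$$
These rules do define a product system. The second preserves inner products because $g|_\mu s(\mu)=s(g\mu)$, and it is multiplicative in $g$ because $(gh)|_\mu=g|_{h\mu}h|_\mu$. So the first two rules form a covariant pair, which defines $\phi_n$.

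The vectors $\chi_\mu\otimes\chi_\nu$ with $s(\mu)=r(\nu)$ generate the right module $X_m\otimes_AX_n$ and have the same inner products as the vectors $\chi_{\mu\nu}$. By unique factorization, the third rule defines a unitary onto $X_{m+n}$. It is left $A$-linear by the axioms for $g(\mu\nu)$ and $g|_{\mu\nu}$. Associativity holds on the generators $\chi_\lambda\otimes\chi_\mu\otimes\chi_\nu$, hence everywhere.

A *representation* $\psi$ of $X$ is a multiplicative, fibrewise linear map into a C\*-algebra that restricts to a \*-homomorphism on $A$ and satisfies $\psi(\xi)^*\psi(\eta)=\psi(\langle\xi,\eta\rangle)$ on each fibre. We take the target to be $C^*(\psi(X))$, whose unit is $\psi(1)$. The representation induces homomorphisms $\psi^{(n)}$ on $\mathcal K(X_n)$ with $\psi^{(n)}(\Theta_{\xi,\eta})=\psi(\xi)\psi(\eta)^*$.

For $m\le n$ and $T\in\mathcal K(X_m)$, write $\iota_m^n(T)=T\otimes1\in\mathcal K(X_n)$. In particular, $\iota_0^n=\phi_n$. Since $\psi(T\xi)=\psi^{(m)}(T)\psi(\xi)$ for $\xi\in X_m$, factoring each $\mu\in\Lambda^n$ at degree $m$ gives
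$$\psi^{(n)}(\iota_m^n(T))=\sum_{\mu\in\Lambda^n}\psi(\iota_m^n(T)\chi_\mu)\psi(\chi_\mu)^*=\psi^{(m)}(T)\,R_n,\tag{8}$$
where $R_n=\psi^{(n)}(1)=\sum_{\mu\in\Lambda^n}\psi(\chi_\mu)\psi(\chi_\mu)^*$.

**Proof of (a).** The algebra $\mathcal O_X$ is universal for *Cuntz–Pimsner covariant* representations, meaning those with $\psi^{(n)}\circ\phi_n=\psi|_A$ for all $n$. By (8) with $m=0$, this condition says exactly that $R_n=1$ for all $n$.

For any representation, the elements $\psi(\chi_\mu)$ and $\psi(j_g)$ satisfy (R1) and (R2), and covariance is (R3). Conversely, a family satisfying (R1)–(R3) defines a homomorphism $\psi$ on $A$ by $e_v\mapsto s_v$ and $j_g\mapsto u_g$. Extend it by
$$\psi\Big(\sum_\mu\chi_\mu a_\mu\Big)=\sum_\mu s_\mu\psi(a_\mu).$$
This map preserves inner products by (R1), is multiplicative by (R1), (R2) and (7), and is covariant by (R3). The two constructions are mutually inverse. So $\mathcal O$ and $\mathcal O_X$ have the same universal property. ∎

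**End of the proof of (b).** Assume that $G$ is amenable and the action is pseudo free. Let $\psi_0:A\to\mathcal O$ be the canonical map. Lemma 1 at level $0$ gives $E(s_vu_g)=\delta_{g,1}s_v$. So $E\circ\psi_0$ is the canonical expectation of $A$ onto $C(\Lambda^0)\subset C(\Omega)$. This expectation is faithful, so $\psi_0$ is injective. By covariance, $\psi_0$ factors through every $\phi_n$. Hence every $\phi_n$ is injective.

When all left actions are injective, the auxiliary modules $\widetilde X_n$ in the definition of $\mathcal{NO}_X$ [SY] equal $X_n$. By definition, $\mathcal{NO}_X$ is then universal for representations satisfying the following two conditions.

- **(N)** $\psi^{(m)}(S)\psi^{(n)}(T)=\psi^{(m\vee n)}\big(\iota_m^{m\vee n}(S)\,\iota_n^{m\vee n}(T)\big)$ for all $S\in\mathcal K(X_m)$ and $T\in\mathcal K(X_n)$.
- **(C)** A finite sum $\sum_i\psi^{(m_i)}(T_i)$ is zero whenever $\sum_i\iota_{m_i}^n(T_i)=0$ for all sufficiently large $n$.

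If every $R_n$ equals $1$, then (8) gives both (N) and (C). Conversely, (C) applied to the two operators $1_{X_0}$ and $-1_{X_n}$ gives $R_n=1$. Thus $\mathcal{NO}_X$ and $\mathcal O_X$ have the same universal property. Together with (a) and §3, this proves (b) and completes the proof of the Theorem. ∎

## References

- [AM] S. Albandik, R. Meyer, *Product systems over Ore monoids*, Doc. Math. 20 (2015).
- [BCFS] J. Brown, L. O. Clark, C. Farthing, A. Sims, *Simplicity of algebras associated to étale groupoids*, Semigroup Forum 88 (2014).
- [BL] C. Bönicke, K. Li, *Ideal structure and pure infiniteness of ample groupoid C\*-algebras*, Ergodic Theory Dynam. Systems 40 (2020).
- [BO] N. P. Brown, N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.
- [CLSV] T. M. Carlsen, N. S. Larsen, A. Sims, S. T. Vittadello, *Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems*, Proc. London Math. Soc. 103 (2011).
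- [CN] J. Christensen, S. Neshveyev, *The ideal structure of Exel–Pardo algebras and their higher rank analogues*, arXiv:2605.23728.
- [Cu] J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977).
- [EP] R. Exel, E. Pardo, *Self-similar graphs, a unified treatment of Katsura and Nekrashevych C\*-algebras*, Adv. Math. 306 (2017).
- [Ex] R. Exel, *Amenability for Fell bundles*, J. Reine Angew. Math. 492 (1997).
- [La1] H. Larki, *A dichotomy for simple self-similar graph C\*-algebras*, arXiv:2005.05543.
- [La2] H. Larki, *An inverse semigroup approach to self-similar k-graph C\*-algebras and simplicity*, arXiv:2411.14027.
- [LY] H. Li, D. Yang, *Self-similar k-graph C\*-algebras*, arXiv:1712.08194.
- [LY2] H. Li, D. Yang, *The ideal structures of self-similar k-graph C\*-algebras*, arXiv:1906.10658.
- [OP] E. Ortega, E. Pardo, *The tight groupoid of the inverse semigroups of left cancellative small categories*, arXiv:1906.07487.
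- [Re] J. Renault, *A groupoid approach to C\*-algebras*, Lecture Notes in Math. 793, Springer, 1980.
- [RoS] D. I. Robertson, A. Sims, *Simplicity of C\*-algebras associated to higher-rank graphs*, Bull. London Math. Soc. 39 (2007).
- [Rø] M. Rørdam, *Classification of nuclear, simple C\*-algebras*, in Encyclopaedia Math. Sci. 126, Springer, 2002.
- [RS] T. Rainone, A. Sims, *A dichotomy for groupoid C\*-algebras*, Ergodic Theory Dynam. Systems 40 (2020).
- [SY] A. Sims, T. Yeend, *C\*-algebras associated to product systems of Hilbert bimodules*, J. Operator Theory 64 (2010).
- [Tu] J.-L. Tu, *La conjecture de Baum–Connes pour les feuilletages moyennables*, K-Theory 17 (1999).
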